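\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Herm}{\mathcal{H}}
\numberwithin{equation}{section}

\begin{document}
\title[Lefschetz fibrations on adjoint orbits: a short proof]{Symplectic Lefschetz fibrations on adjoint orbits:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

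\begin{abstract}
We give a short proof of the theorem of Gasparim, Grama and San Martin that height functions on semisimple adjoint orbits are symplectic Lefschetz fibrations. An explicit translation identifies the regular fibres, so no estimates or differential equations are needed. The same construction gives the homotopy type of every fibre.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivation and statement of results}

The purpose of this note is to prove, by little more than linear algebra, that a regular height function on a semisimple adjoint orbit is a symplectic Lefschetz fibration.

The theorem is due to Gasparim, Grama and San Martin \cite[Thm.~2.2]{GGS1}. It supplies explicit Lefschetz fibrations in arbitrarily high dimension, and these have since been studied as Landau--Ginzburg models. The later accounts known to us, such as \cite{CGGS,BCG,GS}, refer to \cite{GGS1} for the proof. The difficult point is that the regular fibres are diffeomorphic. The height function is not proper, so Ehresmann's theorem does not apply. In \cite{GGS1} this is overcome by integrating a transversal vector field, whose behaviour at infinity is controlled through six lemmas.

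We use instead the ruling of the orbit by affine subspaces. The height function is affine on each ruling, and we show that it is constant only on the rulings through its singular points. On any other ruling, let $v$ be the shortest vector that raises the height by $1$. Then
\[
x\longmapsto x+(c_2-c_1)\,v(x)
\]
is a diffeomorphism from the fibre over a regular value $c_1$ to the fibre over a regular value $c_2$. The same observation cuts each singular fibre into affine subspaces. We obtain the following.

\medskip
\noindent\textbf{Theorem \ref{main}.} \emph{Let $\h$ be a Cartan subalgebra of a complex semisimple Lie algebra, and let $H_0,H\in\h$ with $H$ regular. Then $f_H(x)=\langle H,x\rangle$ is a symplectic Lefschetz fibration on the adjoint orbit of $H_0$, with $k=|\W|/|\W_{H_0}|$ singular points. It is a trivial smooth bundle over its set of regular values.}
\medskip

The full statement and its proof occupy Section \ref{LF}. Sections \ref{reg} and \ref{sing} are not needed for the proof. They recover the Betti numbers of \cite[Cors.~3.4 and 4.2]{GGS1}, without assuming that $H$ and $H_0$ are real or in general position. Here $H_0\neq0$, and $\F$ is the flag manifold that parametrises the rulings.

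\medskip
\noindent\textbf{Corollary \ref{cor.reg}.} \emph{A regular fibre has the homotopy type of $\F$ minus $k$ points. Its middle Betti number is $k-1$.}

\medskip
\noindent\textbf{Corollary \ref{cor.sing}.} \emph{A fibre with $j\geq1$ singular points has the homotopy type of $\F$ minus $k-j$ points. Its middle Betti number is $k-j-1$.}
\medskip

The ruling is classical; see \cite{ABB,GGS2}, and \cite{MT} for its history. The closest earlier work is \cite[Thm.~3.3 and Prop.~4.1]{GGS1}, where, for real $H$ and $H_0$, the fibres are described by means of affine subbundles of $T^*\F$. The idea of restricting $f_H$ to the rulings comes from there, and for real $H_0$ one could deduce from that description that the regular fibres are diffeomorphic. However, the description is derived from the identification of the orbit with $T^*\F$, the Borel metric and a Hamiltonian action constructed in \cite{GGS2}. Our contribution is to replace all of this by Lemma \ref{constant}, which holds for every $H_0$, and to base the proof of the theorem on it. The short computations of the Hessian and of the symplectic form are essentially those of \cite{GGS1}.

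\section{Lefschetz fibrations on adjoint orbits}\label{LF}

Let $\g$ be a complex semisimple Lie algebra, with Cartan--Killing form $\langle\cdot,\cdot\rangle$ and adjoint group $G$. Fix a Cartan subalgebra $\h$, with set of roots $\Pi$ and Weyl group $\W$. Choose root vectors $X_\alpha$ such that $\langle X_\alpha,X_{-\alpha}\rangle=1$. Each $X_\alpha$ is orthogonal to $\h$ and to every $X_\beta$ with $\beta\neq-\alpha$. An element $H\in\h$ is \textbf{regular} if no root vanishes on it, and in that case $\ker\ad(H)=\h$. If $\tau$ is the conjugation of $\g$ with respect to a compact real form, then
\[
\Herm(X,Y)=-\langle X,\tau Y\rangle
\]
is a Hermitian inner product, whose norm we denote by $\|\cdot\|$.

Fix $H_0\in\h$ and put $\Orb=G\cdot H_0$. We use two textbook facts about this orbit. Like every orbit of a complex algebraic group, it is an embedded complex submanifold \cite[\S1.8]{Bo}, and $T_x\Orb=[x,\g]$. Also, $\Orb\cap\h=\W\cdot H_0$ \cite[\S2.2]{CM}.

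Order $\C$ lexicographically: $\lambda>0$ if $\operatorname{Re}\lambda>0$, or if $\operatorname{Re}\lambda=0$ and $\operatorname{Im}\lambda>0$. This total order is compatible with addition. For $x\in\Orb$ the operator $\ad(x)$ is diagonalisable. Denote its eigenspaces by $\g_x^\lambda$, and put
\[
\n_x=\sum_{\lambda>0}\g_x^\lambda,\qquad
\p_x=\sum_{\lambda\geq0}\g_x^\lambda,\qquad
R_x=x+\n_x .
\]
We call the affine subspace $R_x$ the \textbf{ruling} through $x$. We have $[\g_x^\lambda,\g_x^\mu]\subset\g_x^{\lambda+\mu}$. Moreover $\g_x^\lambda$ is orthogonal to $\g_x^\mu$ for $\mu\ne-\lambda$, and hence dual to $\g_x^{-\lambda}$, under $\langle\cdot,\cdot\rangle$. Therefore
\begin{equation}\label{basic}
[\p_x,R_x]\subset\n_x,\qquad
\p_x=\{A\in\g:\langle A,\n_x\rangle=0\},\qquad
\n_{g\cdot x}=g\cdot\n_x\quad(g\in G).
\end{equation}
We write $n=\dim_\C\n_x$, so that $\dim_\C\Orb=2n$.

\begin{example}
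In $\mathfrak{sl}(m,\C)$, let $x$ be diagonal with entries in decreasing order, and group equal entries into blocks. Then $\p_x$ consists of the block upper triangular matrices, and $R_x$ of those whose diagonal blocks agree with the diagonal blocks of $x$.
\end{example}

\subsection{Main theorem}

The following is \cite[Thm.~2.2]{GGS1}, except that we do not require $H$ to be real and that items (2) and (4) are slightly more precise.

\begin{theorem}\label{main}
Let $H_0,H\in\h$ with $H$ regular. The height function
\[
f_H\colon\Orb\to\C,\qquad f_H(x)=\langle H,x\rangle,
\]
has exactly $k=|\W|/|\W_{H_0}|$ singular points, where $\W_{H_0}$ is the stabiliser of $H_0$. It is a symplectic Lefschetz fibration, in the following sense.
\begin{enumerate}
\item The Hessian at each singular point is nondegenerate.
\item Any two regular fibres are diffeomorphic. In fact, $f_H$ is a trivial smooth bundle over the set of regular values.
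\item There is a symplectic form $\Omega$ on $\Orb$ whose restriction to each regular fibre is symplectic.
\item Each singular fibre is a disjoint union of affine subspaces of $\g$ contained in $\Orb$, of complex dimension $n$ or $n-1$. These subspaces are symplectic for $\Omega$.
\end{enumerate}
\end{theorem}

If $H_0=0$, the orbit is a point and there is nothing to prove. We assume from now on that $H_0\neq0$, so that $n\geq1$.

\subsection{Singular points}

The function $f_H$ is holomorphic, and
\[
(df_H)_x([x,A])=\langle H,[x,A]\rangle=\langle[H,x],A\rangle\qquad(A\in\g).
\]
So $x$ is singular if and only if $[H,x]=0$. The singular points are thus the $k$ points of $\Orb\cap\h=\W\cdot H_0$.

Let $x$ be one of them, and put $A=\sum_{\alpha(x)\neq0}a_\alpha X_\alpha$. By the inverse function theorem, $(a_\alpha)\mapsto e^{\ad(A)}x$ is a holomorphic chart of $\Orb$ near $x$. In this chart the quadratic term of $f_H$ is
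\[
\tfrac12\langle H,[A,[A,x]]\rangle
=-\tfrac12\langle[H,A],[x,A]\rangle
=\sum_{\alpha(x)>0}\alpha(H)\,\alpha(x)\,a_\alpha a_{-\alpha}.
\]
All the coefficients are nonzero, which proves item (1).

\subsection{Diffeomorphisms between regular fibres}

The first lemma is well known. We include the standard argument.

\begin{lemma}\label{ruling}
If $x\in\Orb$ and $y\in R_x$, then $y\in\Orb$ and $\n_y=\n_x$. Hence the rulings form a partition of $\Orb$.
\end{lemma}

\begin{proof}
Let $N\subset G$ be the connected subgroup with Lie algebra $\n_x$. By \eqref{basic} it preserves $R_x$ and $\n_x$. For $y=x+Y\in R_x$, the operator $\ad(Y)$ maps each $\g_x^\lambda$ into $\sum_{\mu>\lambda}\g_x^\mu$. So $\ad(y)$ is triangular on $\n_x$, with nonzero diagonal entries, and $[\n_x,y]=\n_x$. This means that every $N$-orbit in $R_x$ is open. As $R_x$ is connected, it is a single orbit. Thus $y=g\cdot x$ with $g\in N$, and $\n_y=g\cdot\n_x=\n_x$.
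\end{proof}

\begin{lemma}\label{constant}
The function $f_H$ is constant on a ruling if and only if the ruling contains a singular point.
\end{lemma}

\begin{proof}
If $x$ is singular, then $\n_x$ is spanned by root vectors, so $\langle H,\n_x\rangle=0$ and $f_H$ is constant on $R_x$.

Conversely, let $x\in\Orb$ satisfy $\langle H,\n_x\rangle=0$. By \eqref{basic}, $H\in\p_x$ and $[H,R_x]\subset\n_x$. Hence each factor of
\[
\prod_{\alpha\in\Pi}\Bigl(1-\frac{\ad(H)}{\alpha(H)}\Bigr)
\]
maps $R_x$ into itself. The product fixes $\h$ pointwise and kills every $X_\alpha$, so its image is $\h$. It therefore sends $x$ to a point of $R_x\cap\h$, which is a singular point.
\end{proof}

Let $\Orb^\circ\subset\Orb$ be the open set obtained by removing the rulings through the singular points. On each removed ruling $f_H$ is constant and equal to a singular value. So \emph{every regular fibre lies in $\Orb^\circ$}.

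Let $q(x)$ be the $\Herm$-orthogonal projection of $-\tau H$ onto $\n_x$. It is smooth in $x$, because $x\mapsto\n_x$ is an equivariant map from the homogeneous space $\Orb$ to a Grassmannian. For $Y\in\n_x$ we have
\[
\Herm(Y,q(x))=\Herm(Y,-\tau H)=\langle H,Y\rangle .
\]
By Lemma \ref{constant}, $q$ has no zeros on $\Orb^\circ$. So $v=q/\|q\|^2$ is a smooth map $\Orb^\circ\to\g$, and
\begin{equation}\label{v}
v(x)\in\n_x,\qquad \langle H,v(x)\rangle=1,\qquad v(y)=v(x)\quad\text{for }y\in R_x .
\end{equation}
The last equality follows from Lemma \ref{ruling}, since $v(x)$ depends only on $\n_x$.

\begin{proposition}\label{translation}
For $t\in\C$, the map $\Phi_t(x)=x+t\,v(x)$ is a diffeomorphism of $\Orb^\circ$ with inverse $\Phi_{-t}$, and $f_H\circ\Phi_t=f_H+t$.
\end{proposition}

\begin{proof}
By \eqref{v}, $\Phi_t(x)$ lies in $R_x\subset\Orb^\circ$ and has height $f_H(x)+t$. Since $v(\Phi_t(x))=v(x)$, we get $\Phi_{-t}(\Phi_t(x))=x$.
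\end{proof}

Let $B$ be the set of regular values and let $c_1,c_2\in B$. Then $\Phi_{c_2-c_1}$ maps $f_H^{-1}(c_1)$ diffeomorphically onto $f_H^{-1}(c_2)$. Letting $c_2$ vary, we obtain the trivialisation
\[
f_H^{-1}(c_1)\times B\longrightarrow f_H^{-1}(B),\qquad (x,c)\longmapsto x+(c-c_1)\,v(x),
\]
whose inverse is $y\mapsto\bigl(y+(c_1-f_H(y))\,v(y),\,f_H(y)\bigr)$. This proves item (2).

\subsection{The symplectic form}

Put $\Omega=\operatorname{Im}\Herm$. This is a constant, hence closed, real $2$-form on $\g$, and $\Omega(iX,X)=\|X\|^2$. It therefore restricts to a symplectic form on every complex submanifold of $\g$. The orbit and the regular fibres are complex submanifolds, which proves item (3).

Finally, let $c$ be a singular value. The fibre $f_H^{-1}(c)$ is the disjoint union of its intersections with the rulings. As $f_H$ is a complex affine function, each intersection is empty, a whole ruling, or a complex hyperplane in a ruling. Complex affine subspaces are symplectic for $\Omega$. This proves item (4) and completes the proof of Theorem \ref{main}. \qed

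\section{Topology of the regular fibres}\label{reg}

The roots with $\alpha(H_0)\geq0$ form a closed set containing at least one of each pair $\pm\alpha$, so $\p_{H_0}$ is a parabolic subalgebra. Let $P$ be its normaliser in $G$ and put $\F=G/P$. We recall that $P$ is connected with Lie algebra $\p_{H_0}$, and that $\F$ is a compact connected complex manifold with a decomposition into cells of even real dimension \cite[\S\S11, 14]{Bo}. Its complex dimension is $n$.

The centraliser of $H_0$ lies in $P$, and $P\cdot H_0=R_{H_0}$ by \eqref{basic} and the proof of Lemma \ref{ruling}. Hence
\[
\pi\colon\Orb\to\F,\qquad \pi(g\cdot H_0)=gP,
\]
is a surjective submersion whose fibres are the rulings. For a singular point $x$ we have $R_x\cap\h=\{x\}$, so the set $\Sigma=\pi(\W\cdot H_0)$ has $k$ elements. The fibres of $f_H$ have complex dimension $2n-1$, so their middle Betti number is $b_{2n-1}$.

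\begin{lemma}\label{convex}
Let $L=f_H^{-1}(c)$. Suppose that $\pi(L)=\F\setminus S$ with $S$ finite and nonempty, and that $\pi\colon L\to\F\setminus S$ has a continuous local section near each point of $\F\setminus S$. Then this map is a homotopy equivalence, and $b_{2n-1}(L)=|S|-1$.
\end{lemma}

\begin{proof}
The fibres of $\pi|_L$ are affine subspaces of $\g$. So a partition of unity combines the local sections into a global section $\sigma$, and $(1-t)x+t\,\sigma(\pi(x))$, for $0\le t\le1$, retracts $L$ onto the image of $\sigma$. The Betti number is read from the exact sequence of the pair $(\F,\F\setminus S)$,
\[
0\to H_{2n}(\F)\cong\mathbb Z\to\mathbb Z^{|S|}\to H_{2n-1}(\F\setminus S)\to H_{2n-1}(\F)=0 .\qedhere
\]
\end{proof}

If $s$ is a local section of $\pi$ over an open subset of $\F\setminus\Sigma$, then for any $c\in\C$ the map
\begin{equation}\label{section}
b\longmapsto s(b)+\bigl(c-f_H(s(b))\bigr)\,v(s(b))
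\end{equation}
is a local section with values in $f_H^{-1}(c)$. A regular fibre lies in $\Orb^\circ=\pi^{-1}(\F\setminus\Sigma)$, so Lemma \ref{convex} applies to it with $S=\Sigma$.

\begin{corollary}\label{cor.reg}
Every regular fibre is homotopy equivalent to $\F\setminus\Sigma$. Its middle Betti number is $k-1$.
\end{corollary}

\section{Topology of the singular fibres}\label{sing}

Let $c$ be a singular value and let $x_1,\dots,x_j$ be the singular points of $L=f_H^{-1}(c)$. By Lemma \ref{constant}, $L$ consists of the rulings $R_{x_1},\dots,R_{x_j}$ together with one hyperplane in each ruling of $\Orb^\circ$. So $\pi(L)=\F\setminus S$, where $S=\Sigma\setminus\{\pi(x_1),\dots,\pi(x_j)\}$.

\begin{corollary}\label{cor.sing}
The singular fibre $L$ is homotopy equivalent to $\F\setminus S$. Its middle Betti number is $k-j-1$.
\end{corollary}

\begin{proof}
We check the hypotheses of Lemma \ref{convex}. Choose a root $\alpha$ with $\alpha(x_1)\ne0$, and let $s_\alpha$ be its reflection. Then
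\[
f_H(x_1)-f_H(s_\alpha x_1)=2\alpha(x_1)\alpha(H)/\langle\alpha,\alpha\rangle\neq0,
\]
so $S$ is nonempty. Over $\F\setminus\Sigma$, local sections are given by \eqref{section}.

Now let $x=x_i$ and put $\n_x^-=\sum_{\lambda<0}\g_x^\lambda$. Lemma \ref{ruling}, applied to the orbit of $-x$, gives $x+\n_x^-\subset\Orb$. This subspace lies in $L$, because $\langle H,\n_x^-\rangle=0$. Since $T_x\Orb=\n_x\oplus\n_x^-$ and $\ker d\pi_x=\n_x$, the restriction of $\pi$ to $x+\n_x^-$ is a local diffeomorphism at $x$. Its inverse is a local section near $\pi(x)$.
\end{proof}

\begin{example}\label{sl2}
In $\mathfrak{sl}(2,\C)$ take $H_0=\operatorname{diag}(1,-1)$ and $H=H_0/8$. Then
\[
\Orb=\left\{\begin{pmatrix}a&y\\ z&-a\end{pmatrix}:a^2+yz=1\right\},\qquad f_H=a .
\]
A ruling consists of the matrices with a given eigenline for the eigenvalue $1$. For $c_1,c_2\neq\pm1$, the diffeomorphism of Proposition \ref{translation} between the two fibres is
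\[
(c_1,y,z)\longmapsto\Bigl(c_2,\ \frac{1-c_2}{1-c_1}\,y,\ \frac{1+c_2}{1+c_1}\,z\Bigr).
\]
Each of the singular fibres $a=\pm1$ is the pair of lines $yz=0$.
\end{example}

\begin{remark}
Every singular fibre is a union of affine subspaces of \emph{positive} dimension. For $n\geq2$ this is part of item (4). If $n=1$, only two roots $\pm\alpha$ are nonzero on $H_0$. For any other root $\beta$, both $\beta$ and $s_\alpha\beta$ vanish on $H_0$, so $\beta$ is orthogonal to $\alpha$. Thus $H_0$ lies in an ideal $\mathfrak{sl}(2,\C)$, and up to scaling we are in Example \ref{sl2}.

For $n\geq2$, a singular fibre is never a finite union of complex affine subspaces. One of them would have dimension $2n-1$ and pass through a singular point. Its direction would be isotropic for the nondegenerate Hessian, which forces $2n-1\leq n$.
\end{remark}

\end{document}
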